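\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Imc}{\operatorname{Im}}
\newcommand{\Rec}{\operatorname{Re}}
\newcommand{\ha}{h_{\mathrm a}}
\newcommand{\hw}{h_{\mathrm w}}
\newcommand{\rhow}{\rho_{\mathrm w}}
\newcommand{\Nu}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
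\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\title{\bfseries Growing Modes of the Compressible Miles Problem at Any Density Ratio, Mach Number, and Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the growing normal modes of a monotone compressible wind over incompressible water at rest, with gravity and surface tension.
Li recently proved that one such mode bifurcates from the free surface wave when the air is neutrally stratified, subsonic relative to the wave, and sufficiently light.
We remove these three restrictions.
For every air--water density ratio $\eps\in(0,1)$, every Mach number, and every stratification, we give an exact formula for the total number of growing modes, provided no mode is marginal.
The formula involves only oscillation indices of real differential equations and the sign of the momentum flux at the critical level.

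For a neutral subsonic wind whose specific vorticity decreases with height, the proviso is not needed.
There is exactly one growing mode when the free wave speed lies below a threshold given by a variational formula, and none otherwise.
For supersonic winds, the number of growing modes can increase without bound with the wavenumber.
For small $\eps$, we extend Miles's criterion to stratified air and remove the logarithmic loss from the known expansion of the unstable phase speed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A wind can amplify waves on water even when neither fluid is viscous.
Miles \cite{Miles57} traced this growth to the critical level, the height $z_c$ at which the wind speed $U(z)$ matches the phase speed $c_k$ of the free wave.
By an expansion in the air--water density ratio $\eps$, he found growth when the wind profile is concave at that height.
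B\"uhler, Shatah, Walsh, and Zeng \cite{BSWZ} proved this criterion for incompressible air.

Li \cite{Li} extended the criterion to a compressible gas with sound speed $a(z)$.
The curvature is then replaced by
\[
Q=U_{zz}+\frac{g}{a^2}\,U_z ,
\]
where $g$ is the gravitational acceleration and a subscript $z$ denotes a derivative in height.
Theorem~1.1 of \cite{Li} assumes an increasing wind, a neutrally stratified atmosphere, subsonic flow relative to the wave, and $Q(z_c)<0$.
It shows that for $\eps<\eps_0$ there is exactly one growing mode near $c_k$, with phase speed $c_k+\eps c_1+O(\eps^2\log(1/\eps))$.

That theorem is perturbative and local.
The threshold $\eps_0$ depends on the wavenumber and is not computed, so one cannot tell whether it covers a given pair of fluids.
Phase speeds far from $c_k$ are not examined.
Stratification, which changes the singularity at the critical level, is excluded, and so are sonic levels.
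In this paper, we determine the number of growing modes in the whole upper half-plane without these restrictions.

\subsection{Main results}

The air occupies $0<z<\ha$ below a rigid top boundary.
The water has depth $\hw$ and density $\rhow$, and the surface tension coefficient is $\sigma$.
The wind increases from $U(0)=0$ to $H=U(\ha)$.
We write $\bar\rho(z)$ for the air density divided by its value at the interface, $N$ for the Brunt--V\"ais\"al\"a frequency, and $J=N^2/U_z^2$ for the Richardson number.
At wavenumber $k$, we set
\[
\kappa=k\coth(k\hw),\qquad c_k=\bigl[(g+\sigma k^2/\rhow)/\kappa\bigr]^{1/2}.
\]
A normal mode is proportional to $e^{\im k(x-ct)}$, and it grows when $\Imc c>0$.
We denote by $\Nu$ the number of growing modes, counted as zeros of the dispersion function of Section~\ref{sec:problem}.
Hypothesis~\ref{hyp} below, which requires smoothness, $U_z>0$, and $0<\eps<1$, is assumed throughout.

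The first theorem concerns the atmosphere studied in \cite{Li}.

\begin{theorem}\label{thm:neutral}
Let $N^2\equiv0$ and $Q<0$ on $(0,\ha)$.
\begin{enumerate}
\item Suppose that $\max\{U,H-U\}<a$ on $[0,\ha]$.
With $V=U-H$, define
\[
\Lambda_k=\inf\Bigl\{\int_0^{\ha}\frac{V^2}{\bar\rho}\Bigl(\frac{a^2X_z^2}{a^2-V^2}+k^2X^2\Bigr)\dd z:\ X\in C^1,\ X(0)=1,\ X(\ha)=0\Bigr\}.
\]
Then, for every $k>0$, $\sigma\ge0$, and $\eps\in(0,1)$,
\[
\Nu=\begin{cases}1,& c_k^2<H^2+\eps(g+\Lambda_k)/\kappa,\\ 0,&\text{otherwise.}\end{cases}
\]
In particular, $\Nu=1$ at every density ratio if $c_k\le H$.
If the assumption $Q<0$ is replaced by $Q>0$, then $\Nu=0$.
\item Let the Mach number be arbitrary.
Let $k$ lie outside a discrete set, and let $(\eps,\sigma)$ lie outside finitely many lines that depend on $k$.
Then $\Nu$ equals the oscillation index $n(c)$ of Equation~\eqref{eq:n} for $c$ slightly above $H$, and $\Nu\ge1$ if $c_k\le H$.
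If $H-U>a$ at some height, then $\Nu\ge Ck-1$, where $C>0$ depends only on the air profiles.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:neutral}.
In part (i), the growing mode corresponds to an isolated, algebraically simple eigenvalue of the linearized operator $\mathbb L_k$ of \cite{Li}, which has no other eigenvalue with positive real part.

The general count uses two kinds of real quantities attached to a phase speed $c\in(0,H)$.
The flux $\Phi(c)$ measures the momentum that the air passes to a wave of speed $c$.
It does not depend on the water or on $\eps$.
The index $\nu_s(c)$ is an integer that records the oscillation of two real solutions, one on each side of the critical level.
The label $s\in\{\frac12,1,\frac32,\dots\}$ depends on the Richardson number at that level.
Both quantities are defined in Section~\ref{sec:critical}.
A marginal mode is a mode with real phase speed in $[0,H]$, in the sense of Definition~\ref{def:marginal}.

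\begin{theorem}\label{thm:headline}
Let the stratification, the Mach number, and $\eps\in(0,1)$ be arbitrary, and suppose that there is no marginal mode.
Then $\Nu$ is finite and is given by Equation~\eqref{eq:count}.
In particular, with sums over the maximal intervals $(c',c'')$ on which $\Phi>0$,
\begin{align*}
\Nu&=\nu_1(0)+\sum\bigl[\nu_1(c'')-\nu_1(c')\bigr] &&\text{if }-\tfrac34<J<\tfrac14\text{ at all heights},\\
\Nu&=\sum\bigl[\nu_{1/2}(c'')-\nu_{1/2}(c')\bigr] &&\text{if }J>0\text{ at all heights}.
\end{align*}
\end{theorem}

\begin{proof}
This is Theorem~\ref{thm:count}.
\end{proof}

The last theorem returns to light air and to assumptions on the single phase speed $c_k$.
As in \cite{Li}, the profiles $(U,a,\bar\rho)$ are held fixed as $\eps\to0$.
We write $B_r=\{|c-c_k|<r,\ \Imc c>0\}$.

\begin{theorem}\label{thm:local}
Let $c_k=U(z_c)\in(0,H)$, with any Mach number and any stratification.
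There is $r>0$ such that the following hold for all sufficiently small $\eps$.
\begin{enumerate}
\item If $\Phi(c_k)>0$, there is exactly one growing mode in $B_r$.
It is simple, and
\[
c_\eps=c_k+\eps c_1+\eps^2c_2+o(\eps^2),\qquad \Imc c_1>0,
\]
with $c_1$ and $c_2$ given by Equation~\eqref{eq:c12}.
\item If $\Phi(c_k)<0$, there is no growing mode in $B_r$.
\item If $N^2\equiv0$ and $Q(z_c)<0$, there is a growing mode in $B_r$ unless $c_k$ is itself a marginal phase speed for every $\eps$.
In that case, there is none.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:small}.
Under the assumptions of \cite[Theorem~1.1]{Li}, one has $\Phi(c_k)>0$, so part (i) recovers its expansion with the remainder $O(\eps^2)$.
Proposition~\ref{prop:sign} evaluates $\Phi$ when $J(z_c)=0$, when $0<J(z_c)<\frac14$, and when $J(z_c)>\frac14$.
In the first case, $Q$ is replaced by $Q-(N^2)_z/U_z$.
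In the second, the sign of $\Phi$ depends on the whole layer above $z_c$.
In the third, $\Phi$ is negative whatever the curvature.

\subsection{Methods and relation to prior work}

We count zeros by the argument principle, which in shear-flow theory is known as the Nyquist method \cite{RS,BM}.
The new step is the evaluation of the winding number by real oscillation indices, including at the two ends of the range of $U$.
It rests on a family of changes of variables that reduce the critical level to a simple pole with small exponents.
These are shearing transformations of the kind used in the classical theory of regular singular points.
The resulting system is regular at sonic levels.

The closest antecedent of our formula is the signed count over inflection points that Hirota, Morrison, and Hattori \cite{HMH} obtained for Rayleigh's equation between rigid walls.
Earlier counting and bifurcation results for that equation include \cite{Howard64,Lin}.
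For incompressible air over water, Liu \cite{Liu} proved stability criteria and bifurcation from the end of the velocity range at a fixed density ratio, and he described the whole spectrum for a class of profiles when $\eps$ is small.
Alexakis, Young, and Rosner \cite{AYR} computed growth rates numerically at large density ratios.
They found the cutoff wavenumber of an incompressible exponential wind in closed form, and that profile is analyzed further in \cite{YW}.
Theorem~\ref{thm:neutral}(i) gives the corresponding cutoff for general compressible profiles.

The behavior of the flux at a stratified critical level, including the role of the two Frobenius solutions and of the value $J=\frac14$, goes back to Miles \cite{Miles61} and to Booker and Bretherton \cite{BB}.
Proposition~\ref{prop:sign} is a compressible version of those calculations.
Hirota and Morrison \cite{HM} locate marginal modes of the Taylor--Goldstein equation by solving Sturm--Liouville problems on the two sides of the critical level, and our indices use the same splitting.
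Janssen and Komen \cite{JK} studied the effect of stratification on the Miles growth rate.
Masmoudi, Wang, Wu, and Zhang \cite{MWWZ} constructed unstable acoustic modes in supersonic boundary layers over a wall.
We know of no earlier count of the growing modes for compressible or stratified air over a free surface.

\subsection{Modeling assumptions and scope}

We keep the monotone wind, the condition $U(0)=0$, and the rigid top boundary of \cite[Theorem~1.1]{Li}.
The general formula is not proved when a marginal mode is present.
Remark~\ref{rem:marginal} describes the excluded parameters, and Theorem~\ref{thm:neutral}(i) has no such exclusion.
For stratified air, we count normal modes and do not construct an evolution operator.
Nonlinear instability is not addressed.

\subsection{Outline}

Section~\ref{sec:problem} states the normal-mode problem and treats phase speeds outside the range of the wind.
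Section~\ref{sec:critical} analyzes a critical level.
Section~\ref{sec:count} proves the counting formula.
Sections~\ref{sec:neutral} and~\ref{sec:small} treat the neutral atmosphere and the limit of light air.

\section{The normal-mode problem}\label{sec:problem}

In this section, we write the normal-mode equations as a first-order system and define the dispersion function.
We then compute the change of its argument along a path that surrounds all growing modes.

\subsection{Equations and hypotheses}

\begin{hypothesis}\label{hyp}
\leavevmode
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.2em]
\item $U\in C^4([0,\ha])$, $U(0)=0$, and $U_z>0$.
\item $a>0$ and $N^2$ belong to $C^3([0,\ha])$, and $\bar\rho_z/\bar\rho=-g/a^2-N^2/g$.
If $J\le-\frac34$ at some height, then $U$, $a$, and $N^2$ are $C^\infty$.
\item $k>0$, $\sigma\ge0$, and $0<\eps<1$.
\end{enumerate}
\end{hypothesis}

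Let $\xi$ be the vertical displacement amplitude of the air, and let $q$ be its pressure amplitude divided by the surface air density.
Put $v=U-c$ and $b=g/a^2$.
By \cite[Proposition~4.2 and Appendix~A]{Li}, the linearized Euler equations for $\Imc c>0$ reduce to
\[
\xi_z=b\xi+\frac{a^2-v^2}{\bar\rho a^2v^2}\,q,\qquad q_z=-bq+\bar\rho\,(k^2v^2-N^2)\,\xi .
\]
The boundary conditions are $\xi(\ha)=0$ and $\kappa(c^2-c_k^2)\xi(0)=\eps\,(q(0)-g\xi(0))$.
The second is derived in \cite[Proposition~3.3]{Li}, and it uses no property of the air other than hydrostatic balance.

We take $y=U(z)\in[0,H]$ as the independent variable, so that $v=y-c$.
From now on, a prime on a function denotes $\mathrm d/\mathrm dy$.
Set
\[
B=\int_0^zb\dd z,\qquad X=e^{-B}\xi,\qquad P=e^{B}q,\qquad p=e^{2B}\bar\rho\,U_z,\qquad K=k/U_z .
\]
Then $\bu=(X,P)$ satisfies
\begin{equation}\label{eq:system}
X'=\alpha P,\qquad P'=\beta X,\qquad
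\alpha=\frac{v^{-2}-a^{-2}}{p},\qquad \beta=p\,(K^2v^2-J),
\end{equation}
with the boundary conditions
\[
X(H)=0,\qquad P(0)=d(c)X(0),\qquad d(c)=g+\frac{\kappa(c^2-c_k^2)}{\eps}.
\]
Since $\eps<1$, we have $d(0)<0$.

Let $\bu_t$ and $\bu_b$ be the solutions with $\bu_t(H)=\be_2=(0,1)$ and $\bu_b(0)=-(1,d(c))$.
The system is traceless, so the dispersion function
\[
E(c)=\det(\bu_b,\bu_t)=d(c)X_t(0,c)-P_t(0,c)
\]
can be evaluated at any $y$.
It is holomorphic outside $[0,H]$, and $\Nu$ is the number of its zeros with $\Imc c>0$, counted with multiplicity.

When $N^2\equiv0$, the function $E$ differs from the dispersion function of \cite{Li} by a holomorphic factor without zeros in the upper half-plane.
By \cite[Theorem~3.5(iii)]{Li}, its zeros there correspond exactly to the eigenvalues $-\im kc$ of $\mathbb L_k$ with positive real part, and a simple zero gives an isolated, algebraically simple eigenvalue.
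That result assumes neither subsonic flow nor small $\eps$.

\subsection{Phase speeds outside the range of the wind}

An angle of a nonzero real vector $\bu$ is a number $\theta$ with $\bu=|\bu|(\sin\theta,\cos\theta)$.
For real $c$, let $\theta_t$ and $\theta_b$ be the continuous angles of $\bu_t$ and $\bu_b$ with $\theta_t(H)=0$ and $\theta_b(0)\in(-\pi,0)$.
They are defined up to the critical level $y=c$, if there is one, and they solve
\begin{equation}\label{eq:prufer}
\theta'=\alpha\cos^2\theta-\beta\sin^2\theta .
\end{equation}
For real $c\notin[0,H]$, we define the oscillation index
\begin{equation}\label{eq:n}
n(c)=\bigl\lceil(\theta_t-\theta_b)/\pi\bigr\rceil .
\end{equation}
It does not depend on $y$, because $E=|\bu_b||\bu_t|\sin(\theta_b-\theta_t)$ does not.

\begin{lemma}\label{lem:outer}
There is $\delta_0>0$ such that every growing mode has $0<\Rec c<H$ and $\Imc c<\delta_0$.
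Let $-H<c_-<0$ and $H<c_+<2H$, with $E(c_\pm)\ne0$.
Along the polygonal path through $c_+$, $c_++\im\delta_0$, $c_-+\im\delta_0$, and $c_-$, the function $E$ has a continuous argument that starts at $\pi(2-n(c_+))$ and ends at $\pi n(c_-)$.
\end{lemma}

\begin{proof}
Write $(X,P)=\bu_t$.
Equation~\eqref{eq:system} gives
\[
(P\bar X)'=v^2\Bigl(pK^2|X|^2+\frac{|P|^2}{p|v|^4}\Bigr)-pJ|X|^2-\frac{|P|^2}{pa^2},
\]
and $P\bar X=0$ at $y=H$.
Let $\Imc c>0$.
Put $\omega=\im$ if $\Rec c\le0$ and $\omega=-\im$ if $\Rec c\ge H$.
Put $\omega=1$ if $-H\le\Rec c\le2H$ and $\Imc c\ge\delta_0$, where $\delta_0$ is so large that $\Rec v^2$, $K^2\Rec v^2-J$, and $\Rec d$ are negative there.
In each case, integration from $H$ shows that
\begin{equation}\label{eq:sector}
\Rec(\bar\omega P\bar X)>0\ \text{ on }[0,H),\qquad \Rec(\bar\omega d)\le0 .
\end{equation}
Hence $P(0)\neq dX(0)$, which proves the first statement.

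At the two corners of the path, Equation~\eqref{eq:sector} holds for two values of $\omega$.
We pause there and rotate $\omega$ through the quarter circle between them, which preserves the inequalities.
Then $|P+\omega X|^2\ge|P|^2+|X|^2>0$ for all $y$ along the whole path.
So $P+\omega X$ has a continuous argument that vanishes at $y=H$.
At $y=0$, this argument equals $\mp\theta_t(0)$ for $c=c_\pm$.

At $y=0$, write $-E=(P+\omega X)\,\zeta$ with $\zeta=(P-dX)/(P+\omega X)$.
For $\Imc c>0$, both $\bar\omega(P/X-d)$ and $\bar\omega(P/X+\omega)$ have positive real part, so $\zeta\notin(-\infty,0]$.
At $c=c_\pm$, we use $d=\cot\theta_b$ and obtain
\[
\zeta=e^{\pm\im\theta_t}\,\frac{\sin(\theta_b-\theta_t)}{\sin\theta_b}.
\]
The real factor has the sign $(-1)^{n-1}$, and $\theta_t-(n-1)\pi\in(\theta_b,\theta_b+\pi)\subset(-\pi,\pi)$.
Hence $\zeta\notin(-\infty,0]$ here too, and its principal argument is $\pm(\theta_t-(n-1)\pi)$.
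Adding the two arguments gives a continuous argument of $-E$ with the values $\mp(n(c_\pm)-1)\pi$ at $c_\pm$.
Adding $\pi$ gives the claim.
\end{proof}

\section{Limiting absorption at a stratified critical level}\label{sec:critical}

In this section, we continue $E$ to the interval $(0,H)$.
We first reduce the singularity at $v=0$ to a simple pole whose exponents have real parts between $-\frac12$ and $\frac12$.
The pole can then be removed at the cost of an integrable coefficient.
This gives the boundary values and the indices $\nu_s$.

\subsection{Reduction to a simple pole}

Let $\mu=\sqrt{1/4-J}$, which is nonnegative or purely imaginary.
For $s\in\{\frac12,1,\frac32,\dots\}$, define
\[
I_s=\{y\in[0,H]:\ s-1<\Rec\mu(y)<s\},\qquad \lambda=s-\tfrac12-\mu .
\]
These sets form an open cover of $[0,H]$, and $|\Rec\lambda|<\frac12$ on $I_s$.
In particular, $I_{1/2}=\{J>0\}$ and $I_1=\{-\frac34<J<\frac14\}$.
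We use $s>1$ only when the profiles are $C^\infty$.
Powers of $v$ are taken with $-\pi\le\arg v\le0$, in a fixed unit of velocity.

\begin{lemma}\label{lem:gauge}
On $I_s$, there is a polynomial $\Pi=\sum_{j=1}^{2s-1}\tau_j(y)v^j$ with real coefficients such that
\[
\bff=v^{-s}L\bu,\qquad L=\begin{pmatrix}v^{2s}&0\\ \Pi&1\end{pmatrix},
\]
transforms Equation~\eqref{eq:system} into
\[
\bff'=\Bigl(\frac{A(y)}{v}+R(y,v)\Bigr)\bff .
\]
The matrices $A$ and $R$ are traceless, $R$ is a polynomial in $v$, all coefficients are real and $C^2$ in $y$, and $A^2=\lambda^2\,\mathrm{Id}$.
For $s\ge1$, the matrix $A$ is lower triangular.
In the first two cases,
\begin{equation}\label{eq:A}
A=\begin{pmatrix}1/2&1/p\\-pJ&-1/2\end{pmatrix}\quad(s=\tfrac12),\qquad
A=\begin{pmatrix}\lambda&0\\ \tau_1'&-\lambda\end{pmatrix},\ \ \tau_1=p\,(\tfrac12+\mu)\quad(s=1).
\end{equation}
\end{lemma}

\begin{proof}
For any $\Pi$, direct differentiation gives
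\[
\bff'=\begin{pmatrix}s/v-\alpha\Pi&\alpha v^{2s}\\ v^{-2s}\mathcal R&-s/v+\alpha\Pi\end{pmatrix}\bff,
\qquad \mathcal R=\beta+(\partial_y+\partial_v)\Pi-\alpha\Pi^2 .
\]
For $s=\frac12$, we have $\Pi=0$, and the claim follows.

Let $s\ge1$.
Then $\mu>s-1\ge0$ is real and as smooth as $J$.
The expression $\mathcal R$ is a polynomial in $v$ with constant term $-pJ+\tau_1-\tau_1^2/p$, which vanishes for $\tau_1=p(\frac12+\mu)$.
For $2\le j\le2s-1$, the coefficient of $v^{j-1}$ is $(j-1-2\mu)\tau_j$ plus terms that involve only $\tau_1,\dots,\tau_{j-1}$ and $\tau_{j-1}'$.
Since $j-1\le2s-2<2\mu$, we can choose the $\tau_j$ successively so that $v^{2s-1}$ divides $\mathcal R$.
The displayed matrix then has at most a simple pole.
Its residue is lower triangular, with diagonal entries $\pm(s-\tau_1/p)=\pm\lambda$.
For $s=1$, the remaining entry is the coefficient of $v$ in $\mathcal R$, which is $\tau_1'$.
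\end{proof}

\subsection{Boundary values}

Fix $c_0\in I_s$ and a compact interval $I\subset I_s$ that is a neighborhood of $c_0$ in $[0,H]$.
For $c$ near $c_0$ with $\Imc c\ge0$, let $\hat c$ be the point of $[0,H]$ nearest to $\Rec c$.
On $I$, we set
\[
A_c=A(\hat c),\qquad \bw=v^{-A_c}\bff=v^{-A_c-s}L\bu .
\]
The map $\bu\mapsto\bw$ has determinant one.

\begin{lemma}\label{lem:lap}
\leavevmode
\begin{enumerate}
\item We have $\bw'=T\bw$, where $T$ is traceless and $|T|\le C|y-\hat c|^{-\gamma}$ for some $\gamma<1$.
The solution operator from $y_1$ to $y_2$ is continuous in $(y_1,y_2,c)$, including at real $c$.
\item The vector $\bu_t(0,c)$ and its derivative with respect to $c$ extend continuously from the upper half-plane to $(0,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma<1$ with $2\max_I|\Rec\lambda|<\gamma$.
The identity
\begin{equation}\label{eq:exp}
e^{tA}=\cosh(t\lambda)\,\mathrm{Id}+\frac{\sinh(t\lambda)}{\lambda}\,A
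\end{equation}
gives $\|v^{\pm A_c}\|\le C|v|^{-\gamma/2}$.
We have
\[
T=v^{-A_c}\Bigl(\frac{A(y)-A_c}{v}+R\Bigr)v^{A_c},
\]
and the bracket is bounded because $|y-\hat c|\le|v|$.
This proves the bound on $T$.
The bound makes $T$ uniformly integrable, and $T$ is continuous in $c$ for $y\ne\hat c$.
Hence $c\mapsto T\in L^1(I)$ is continuous, and Gr\"onwall's inequality gives (i).

For (ii), let $c_0\in(0,H)$, write $c=c_r+\im\delta$, and use $x=y-c_r\in[-\eta,\eta]$ for a small fixed $\eta$.
Then $v=x-\im\delta$ does not depend on $c_r$.
At fixed $x$, the $c_r$-derivative of the bracket is bounded, because $A\in C^2$.
The right side of Equation~\eqref{eq:exp} is a smooth function of $A$ and $\lambda^2$.
Differentiating $v^{\pm A_c}$ therefore produces only additional powers of $\log|v|$, and these are absorbed by the strict inequality in the choice of $\gamma$.
Thus $|\partial_{c_r}T|\le C|x|^{-\gamma}$, and $\partial_{c_r}T$ is continuous for $x\ne0$.
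It follows that the solution operator across $[-\eta,\eta]$ and its $c_r$-derivative are continuous up to $\delta=0$.
The same holds for the changes of variables at $x=\pm\eta$ and for the solution operators on the rest of $[0,H]$, where the system is regular.
Finally, $\partial_{c_r}$ is the complex derivative of the holomorphic function $\bu_t(0,\cdot)$ when $\delta>0$.
\end{proof}

For $c\in(0,H)$, the symbols $\bu_t$ and $E$ now denote these boundary values.
We define the flux by
\[
\Phi(c)=\Imc\bigl(P_t\bar X_t\bigr)(0,c).
\]
It is continuous on $(0,H)$.
Since $d(c)$ is real, $E(c)=0$ implies $\Phi(c)=0$.

\subsection{The flux and the oscillation index}

For real $c$ and $v\neq0$, introduce the real matrix $M=|v|^{-A_c-s}L$.
Its determinant is $(\operatorname{sgn}v)^{2s}$, and
\begin{equation}\label{eq:wM}
\bw=M\bu\quad(v>0),\qquad \bw=e^{\im\pi(A_c+s)}M\bu\quad(v<0).
\end{equation}
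By Lemma~\ref{lem:lap}(i), the real nonzero vectors
\[
\br_t(c)=\lim_{y\downarrow c}M\bu_t\quad(c<H),\qquad \br_b(c)=\lim_{y\uparrow c}M\bu_b\quad(c>0)
\]
exist and are continuous for $c\in I_s$.

We also need their angles.
A real invertible matrix acts on angles by a monotone homeomorphism of $\R$, which is determined up to a shift by $2\pi\Z$ and is increasing exactly when the determinant is positive.
For $L$, which fixes $\be_2$, we choose the homeomorphism that fixes $0$.
For $|v|^{-A_c}$, we choose the one reached from the identity along $|v|^{-tA_c}$, $0\le t\le1$.
Let $\tilde M$ be their composition.
Then $\tilde M\theta_t$ and $\tilde M\theta_b$ are continuous angles of $M\bu_t$ and $M\bu_b$.
They extend continuously in $(y,c)$ to $y=c$, where we denote them by $\vartheta_t(c)$ and $\vartheta_b(c)$.

\begin{definition}
For $c\in I_s\cap(0,H)$, set
\[
\psi_s(c)=(-1)^{2s}\bigl(\vartheta_t(c)-\vartheta_b(c)\bigr),\qquad \nu_s(c)=\bigl\lceil\psi_s(c)/\pi\bigr\rceil .
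\]
\end{definition}

Thus $\nu_s$ is the analog of $n$ inside the range of the wind, and it is computed from real equations only.

\begin{proposition}\label{prop:boundary}
For $c\in I_s\cap(0,H)$, with $A$ and $\lambda$ evaluated at $c$,
\begin{equation}\label{eq:flux}
\Phi=(-1)^{2s}\,\frac{\sin2\pi\lambda}{2\lambda}\,\det(A\br_t,\br_t).
\end{equation}
The real part of $e^{\im\pi s}E$ is a positive multiple of $-\sin\psi_s$.
Where it vanishes, the imaginary part is a positive multiple of $\Phi\cos\psi_s$.
\end{proposition}

\begin{proof}
Since $\lambda$ lies in $(-\frac12,\frac12)$ or in $\im\R$, both $\cos\pi\lambda$ and $\lambda^{-1}\sin\pi\lambda$ are positive.
At $\lambda=0$, quotients by $\lambda$ are understood as limits.

For real vectors $\bu_1$ and $\bu_2$, the value of $\Imc(P\bar X)$ on $\bu_1+\im\bu_2$ is $\det(\bu_1,\bu_2)$.
This quantity is constant along $\bu_t$ on $[0,c)$, where the system is real, and $M$ multiplies it by $(-1)^{2s}$.
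By Equation~\eqref{eq:wM} and the continuity of $\bw$, as $y\uparrow c$,
\[
M\bu_t\longrightarrow e^{-\im\pi s}\Bigl(\cos(\pi\lambda)\,\br_t-\im\frac{\sin\pi\lambda}{\lambda}A\br_t\Bigr).
\]
This gives Equation~\eqref{eq:flux}.

Next, we evaluate $E=\det(\bw_b,\bw_t)$ at $y=c$ and obtain
\[
e^{\im\pi s}E=(-1)^{2s}\Bigl[\cos(\pi\lambda)\det(\br_b,\br_t)+\im\frac{\sin\pi\lambda}{\lambda}\det(A\br_b,\br_t)\Bigr].
\]
Here $(-1)^{2s}\det(\br_b,\br_t)=-|\br_b||\br_t|\sin\psi_s$.
If this vanishes, then $\br_b$ is a positive multiple of $(\cos\psi_s)\,\br_t$, and the last statement follows from Equation~\eqref{eq:flux}.
\end{proof}

\begin{proposition}\label{prop:sign}
Let $c\in(0,H)$, and evaluate all coefficients at $y=c$.
\begin{enumerate}
\item If $J>\frac14$, then $\Phi(c)<0$.
\item If $0<J<\frac14$, let $X_\pm$ be the displacements of the two solutions on $(c,H]$ with $X_\pm=v^{-1/2\pm\mu}(1+O(v))$.
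Then
\[
\Phi(c)=-\frac{\sin2\pi\mu}{2\mu p}\,X_+(H)X_-(H).
\]
\item If $J=0$, then $P_*(c)=\lim_{y\downarrow c}P_t$ exists and is $-p$ times the first component of $\br_t$, taken with $s=1$.
Moreover,
\[
\Phi(c)=-\pi\,\frac{p'-pJ'}{p^2}\,P_*(c)^2,
\]
and $p'-pJ'$ is a positive multiple of $Q-(N^2)_z/U_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\br_t=(r_1,r_2)$.
For $s=\frac12$, Equation~\eqref{eq:A} gives
\[
p\det(A\br_t,\br_t)=(r_2+\tfrac12pr_1)^2+p^2(J-\tfrac14)r_1^2 ,
\]
which proves (i).

In case (ii), the right side equals $\det(\be_+,\br_t)\det(\be_-,\br_t)$, where $\be_\pm=(1,p(\pm\mu-\frac12))$ are the eigenvectors of $A$ for the eigenvalues $\pm\mu$.
In this basis, the diagonal entries of $T$ are bounded, and the other two are $O(v^{-2\mu})$ and $O(v^{2\mu})$.
Integration shows that the solutions with $\bw(c)=\be_\pm$ have $\bff=v^{\pm\mu}(\be_\pm+O(v))$.
Their displacements are therefore $X_\pm$.
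Evaluating the constant determinant with $\bu_t$ at $y=H$ gives $\det(\be_\pm,\br_t)=X_\pm(H)$.

In case (iii), we take $s=1$, so that $\lambda=0$, $\tau_1=p$, and $\tau_1'=p'-pJ'$ at $y=c$.
Then $\bff=(w_1,\,w_2+\tau_1'(c)w_1\log v)$ and $P=vf_2-\tau_1f_1\to-pr_1$.
Equation~\eqref{eq:flux} becomes $\Phi=-\pi\tau_1'r_1^2$.
Where $N^2=0$, we have $p_z=e^{2B}\bar\rho\,Q$ and $pJ_z=e^{2B}\bar\rho\,(N^2)_z/U_z$.
\end{proof}

\begin{remark}
In case (ii), both $X_+(H)$ and $X_-(H)$ are positive if the top boundary is placed close enough above the critical level.
The flux is then negative however negative $Q$ is.
Thus no condition on the local profile alone guarantees Miles growth at a positive Richardson number.
\end{remark}

\section{The number of growing modes}\label{sec:count}

In this section, we prove the counting formula.
We close the path of Lemma~\ref{lem:outer} along the real axis, passing over $0$ and $H$ on small semicircles.
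Proposition~\ref{prop:boundary} controls the argument of $E$ on the real segment, and Lemma~\ref{lem:ends} controls it on the semicircles.

Choose a partition $0=y_0<y_1<\dots<y_\ell=H$ and labels $s_j$ with
\[
[y_{j-1},y_j]\subset I_{s_j},\qquad |s_{j+1}-s_j|=\tfrac12 .
\]
Such a partition exists because the $I_s$ form an open cover and two distinct sets can meet only if their labels differ by $\frac12$.

\subsection{The ends of the range of the wind}

At the endpoints $0$ and $H$, we use the labels $s_1$ and $s_\ell$, respectively.
With $A$ evaluated at the endpoint, let $\be(\varrho)$ be the unit vector in the direction of $\varrho^{-A}\be_2$.
Let $\chi(\varrho)$ be its continuous angle, with $\chi(1)=0$.

\begin{definition}\label{def:marginal}
There is a threshold mode at $0$ if $\det(\be(\varrho),\br_t(0))\to0$ as $\varrho\downarrow0$.
There is a threshold mode at $H$ if $\det(\be(\varrho),\br_b(H))\to0$.
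A marginal mode is a threshold mode or a zero of $E$ in $(0,H)$.
\end{definition}

If $s\ge1$, then $\be(\varrho)=\be_2$, and a threshold mode means that the first component of $\br_t(0)$ or $\br_b(H)$ vanishes.
If $J\le\frac14$ at the endpoint, then $A$ has real eigenvalues and $\chi(\varrho)$ converges as $\varrho\downarrow0$.
If $J>\frac14$ there, then $\be(\varrho)$ rotates forever, and no threshold mode is possible.

\begin{lemma}\label{lem:ends}
Suppose that there is no threshold mode.
At each endpoint, the following holds for some sequence $\varrho\downarrow0$ and all $t\in[0,\pi]$.
\begin{enumerate}
\item At $0$, with $s=s_1$, we have $\Rec(e^{-\im st}E)\ne0$ for $c=-\varrho e^{-\im t}$.
Moreover, $n(-\varrho)=\nu_s(\varrho)$ if $s$ is an integer, and $n(-\varrho)=1-\nu_s(\varrho)$ otherwise.
\item At $H$, with $s=s_\ell$, we have $\Rec(e^{-\im s(t+\pi)}E)\ne0$ for $c=H-\varrho e^{-\im t}$.
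Moreover, $n(H+\varrho)=\nu_s(H-\varrho)$.
\end{enumerate}
If $J\le\frac14$ at the endpoint, these statements hold for all small $\varrho$, and $\psi_s$ has a limit there that is not in $\pi\Z$.
\end{lemma}

\begin{proof}
We take radii along which the determinant in Definition~\ref{def:marginal} is bounded away from zero.
When $J\le\frac14$, all small radii qualify.
On either semicircle, $v=\varrho e^{-\im t}$ at the endpoint, and $A_c=A+O(\varrho)$.
For any matrix $S=\mathrm{Id}+O(\varrho)$,
\[
v^{-A_c}Sv^{A}-\mathrm{Id}=v^{-A_c}(S-\mathrm{Id})v^{A}+\log v\int_0^1v^{-\tau A_c}(A-A_c)v^{\tau A}\dd\tau=O\bigl(\varrho^{1-\gamma}|\log\varrho|\bigr).
\]
Hence
\begin{equation}\label{eq:direction}
v^{-A_c}S\be_2\ \text{ is a positive multiple of }\ e^{\im tA}\be(\varrho)+o(1).
\end{equation}
The same estimate holds while we deform $(A_c,S)$ to $(A,\mathrm{Id})$, moving $\hat c$ to the endpoint and $S$ along a segment.
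For real $S$, the homeomorphism chosen for $\varrho^{-A_c}$ therefore sends the small angle of $S\be_2$ to $\chi(\varrho)+o(1)$.

For (i), the vector $L\bu_b(0)=-(v^{2s},d(c)+\Pi)$ has the form $|d(0)|S\be_2$, because $d(0)<0$.
Also $\bw_t(0)=\br_t(0)+o(1)$ by Lemma~\ref{lem:lap}(i).
By Equation~\eqref{eq:direction}, $e^{-\im st}E$ is a positive multiple of
\[
\det\bigl(e^{\im tA}\be(\varrho),\br_t(0)\bigr)+o(1).
\]
The real part is $\cos(t\lambda)\det(\be(\varrho),\br_t(0))+o(1)$, which is bounded away from zero.

For $c=\pm\varrho$, the matrix $L$ sends $\theta_b(0)\in(-\pi,0)$ to an angle in $(-\pi,\pi)$.
This angle is $o(1)$, since the vector is close to the direction $\be_2$.
Thus $\tilde M\theta_b=\chi(\varrho)+o(1)$ at $y=0$.
For $c=\varrho$, the solution operator of Lemma~\ref{lem:lap} on $[0,\varrho]$ is $\mathrm{Id}+o(1)$, so also $\vartheta_b(\varrho)=\chi(\varrho)+o(1)$.
For $c=-\varrho$, the map $\tilde M$ is increasing and commutes with the shift by $\pi$, so it preserves the integer in Equation~\eqref{eq:n}.
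Consequently,
\[
n(-\varrho)=\Bigl\lceil\frac{\vartheta_t(0)-\chi(\varrho)+o(1)}{\pi}\Bigr\rceil,\qquad
\psi_s(\varrho)=(-1)^{2s}\bigl(\vartheta_t(0)-\chi(\varrho)\bigr)+o(1).
\]
The number $\vartheta_t(0)-\chi(\varrho)$ stays away from $\pi\Z$, and (i) follows.

For (ii), we have $L\bu_t(H)=\be_2$ and $\bw_b(H)=e^{\im\pi(A+s)}\br_b(H)+o(1)$.
So $e^{-\im s(t+\pi)}E$ is a positive multiple of $\det(e^{\im(\pi-t)A}\br_b(H),\be(\varrho))+o(1)$, whose real part is bounded away from zero as before.
For $c=H+\varrho$, the map $\tilde M$ has orientation $(-1)^{2s}$.
The same comparison of angles now gives
\[
n(H+\varrho)=\Bigl\lceil\frac{(-1)^{2s}(\chi(\varrho)-\vartheta_b(H))+o(1)}{\pi}\Bigr\rceil,\quad
\psi_s(H-\varrho)=(-1)^{2s}\bigl(\chi(\varrho)-\vartheta_b(H)\bigr)+o(1).
\]
This proves (ii).
The last statement follows from the convergence of $\chi(\varrho)$.
\end{proof}

\subsection{The counting formula}

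Let $\mathcal W_j$ be the set of connected components $(c',c'')$ of $\{c\in(y_{j-1},y_j):\Phi(c)>0\}$.
We call them windows.
The values $\nu_s(0)$ and $\nu_s(H)$ denote one-sided limits.
By Lemma~\ref{lem:ends}, they exist when $J\le\frac14$ at the endpoint.
Otherwise they are not needed, because $\Phi<0$ near that endpoint by Proposition~\ref{prop:sign}(i).
We write $\langle x\rangle$ for the integer nearest to $x$.

\begin{theorem}\label{thm:count}
Suppose that there is no marginal mode.
Set $m_0=s_1-1+\nu_{s_1}(0)$ if $s_1$ is an integer, and $m_0=s_1-\frac12$ otherwise.
Then
\begin{equation}\label{eq:count}
\begin{split}
\Nu=m_0&+\sum_{j=1}^{\ell}\ \sum_{(c',c'')\in\mathcal W_j}\bigl[\nu_{s_j}(c'')-\nu_{s_j}(c')\bigr]\\
&+\sum_{j=1}^{\ell-1}\Bigl\langle\frac{\nu_{s_{j+1}}(y_j)-\nu_{s_j}(y_j)+s_{j+1}-s_j}{2}\Bigr\rangle ,
\end{split}
\end{equation}
and only finitely many terms are nonzero.
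\end{theorem}

\begin{proof}
Take radii $\varrho$ at $0$ and $\varrho'$ at $H$ from Lemma~\ref{lem:ends}.
Our contour follows the path of Lemma~\ref{lem:outer} from $c_+=H+\varrho'$ to $c_-=-\varrho$.
It then follows the semicircle over $0$, the segment $[\varrho,H-\varrho']$, and the semicircle over $H$.
The function $E$ is holomorphic inside, continuous up to the contour, and nonzero on it.
Let $\Psi$ be its continuous argument, which starts at $\pi(2-n(c_+))$ and equals $\pi n(c_-)$ at $c_-$.

On the part of the segment with label $s$, Proposition~\ref{prop:boundary} gives $(-1)^{\nu_s}\Rec(e^{\im\pi s}E)\ge0$.
There is therefore a unique integer $m(c)$ with
\begin{equation}\label{eq:m}
\bigl|\Psi+\pi s-\pi(2m+2-\nu_s)\bigr|\le\frac\pi2 .
\end{equation}
We follow $m$ from left to right and show that its final value is the winding number.

\emph{The semicircle over $0$.}
By Lemma~\ref{lem:ends}(i), $\Psi-st$ stays at distance less than $\pi/2$ from $\pi n(c_-)$.
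At $t=\pi$, comparison with Equation~\eqref{eq:m} gives $2s+n(c_-)=2m+2-\nu_s$, since both sides are integers.
The relation between $n(c_-)$ and $\nu_s(\varrho)$ then gives $m(\varrho)=m_0$.

\emph{A part of the segment with a fixed label.}
Where $\psi_s\notin\pi\Z$, the real part of $e^{\im\pi s}E$ is nonzero, so $m$ and $\nu_s$ are locally constant.
This includes all zeros of $\Phi$, because $E\neq0$.

On an interval where $\pm\Phi>0$, we compare $e^{\im\pi s}E$ with
\[
-\sin\psi_s\pm\im\cos\psi_s=e^{\pm\im(\psi_s+\pi/2)} .
\]
By Proposition~\ref{prop:boundary}, their quotient is never a negative number.
Hence $|\Psi+\pi s\mp(\psi_s+\pi/2)-2\pi l|<\pi$ for a fixed integer $l$.
Together with Equation~\eqref{eq:m} and $|\psi_s+\pi/2-\pi\nu_s|\le\pi/2$, this gives $|2m+2-\nu_s\mp\nu_s-2l|<2$.
The number on the left is even, so it vanishes.
Thus $m$ is locally constant where $\Phi<0$, and $m-\nu_s$ is locally constant where $\Phi>0$.

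The points of the part with $\psi_s\in\pi\Z$ and $\Phi\ge0$ form a compact subset of $\{\Phi>0\}$.
They therefore lie in the closures of finitely many windows.
Across each of these windows, $m$ and $\nu_s$ have the same increment.
Elsewhere $m$ is locally constant, and the other windows have zero increment of $\nu_s$.
This gives the second term of Equation~\eqref{eq:count}, with the windows truncated at $\varrho$ and $H-\varrho'$.
For small radii, the truncation has no effect, because near each endpoint either $\nu_s$ is constant or there is no window.

\emph{A point of the partition.}
At $y_j$, Equation~\eqref{eq:m} holds with both labels.
If $\Delta$ denotes the change from $s_j$ to $s_{j+1}$, then $|2\Delta m-\Delta\nu-\Delta s|\le1$.
The left side lies in $\frac12+\Z$, so it equals $\frac12$.
Hence $\Delta m=\langle(\Delta\nu+\Delta s)/2\rangle$, which gives the last term of Equation~\eqref{eq:count}.

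\emph{The semicircle over $H$.}
Let $m$ and $\nu_s$ now denote the values at $H-\varrho'$.
By Lemma~\ref{lem:ends}(ii) and Equation~\eqref{eq:m}, $\Psi-st+\pi s$ stays at distance less than $\pi/2$ from $\pi(2m+2-\nu_s)$.
At $t=\pi$, the value $E(c_+)$ is real and $\nu_s=n(c_+)$.
So $\Psi$ ends at $\pi(2m+2-n(c_+))$, and its total increase is $2\pi m$.

By the argument principle, the contour encloses $m$ zeros, and $m$ is the right side of Equation~\eqref{eq:count}.
This number does not depend on the small radii.
By Lemma~\ref{lem:outer}, every growing mode is enclosed once the radii are small enough, so $m=\Nu$.
\end{proof}

The two special cases in Theorem~\ref{thm:headline} are those with $\ell=1$ and $s_1\in\{1,\frac12\}$.
If $J>\frac14$ at all heights, there is no marginal mode and no window, so $\Nu=0$.
This is the Miles--Howard theorem \cite{Miles61,Howard61} for the present problem, which for a compressible gas goes back to Chimonas \cite{Chimonas}.

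\begin{remark}\label{rem:marginal}
Fix the air profiles and $k$.
A zero $c\in(0,H)$ of $E$ must be a zero of $\Phi$, which does not depend on $(\eps,\sigma)$.
At a given $c$, the quantity
\[
\eps E(c)=\bigl(\kappa c^2-g-\sigma k^2/\rhow+\eps g\bigr)X_t(0,c)-\eps P_t(0,c)
\]
is an affine function of $(\eps,\sigma)$ that is not identically zero.
So each zero of $\Phi$ excludes at most one line in the $(\eps,\sigma)$-plane.
A threshold mode at $H$ prescribes the direction of $(1,d(H))$ and also excludes at most one line.
A threshold mode at $0$ does not depend on $(\eps,\sigma)$.
Thus, if $\Phi$ has finitely many zeros and there is no threshold mode at $0$, Theorem~\ref{thm:count} applies outside finitely many lines.
If $\Phi$ vanishes on an interval, we make no such claim.
In all cases, a growing mode persists under small changes of $(\eps,\sigma)$ by Rouch\'e's theorem.
\end{remark}

\section{The neutral atmosphere}\label{sec:neutral}

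In this section, we assume $N^2\equiv0$ and prove Theorem~\ref{thm:neutral}.
We use $s=1$ on all of $[0,H]$.
Here $p=U_z/\bar\rho$ and $\beta=pK^2v^2$.
By Proposition~\ref{prop:sign}(iii), $\Phi(c)$ is a positive multiple of $-Q\,P_*(c)^2$, with $Q$ evaluated at the critical level.
The proof of that proposition also defines $P_*(0)$.
We call $c\in[0,H)$ a resonance if $P_*(c)=0$.
In particular, there is a threshold mode at $0$ exactly when $0$ is a resonance.

At a zero of $P_t$, Equation~\eqref{eq:prufer} gives $\theta_t'=-\beta<0$.
Hence, if $P_t$ has $j$ zeros in $(y,H)$ and this interval contains no critical level, then
\begin{equation}\label{eq:zeros}
(j-\tfrac12)\pi<\theta_t(y)\le(j+\tfrac12)\pi .
\end{equation}

\begin{lemma}\label{lem:resonance}
\leavevmode
\begin{enumerate}
\item Let $c$ be real and $0<|v|<a$ on an interval $(y_*,H]$.
Then $P_t\ge1$ and $X_t<0$ on $(y_*,H)$.
In particular, $c$ is not a resonance if the flow above its critical level is subsonic relative to the wave.
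\item For each $k$, there are finitely many resonances.
\item The speed $0$ is a resonance only for a discrete set of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $(P_tX_t)'=\alpha P_t^2+\beta X_t^2>0$, so $P_tX_t<0$ below $H$.
Since $P_t(H)=1$, we have $X_t<0$ and $P_t'=\beta X_t<0$.

For (ii), let $c$ be a resonance.
Then $w_1=O(v^{1-\gamma})$, so $f_2=w_2+p'(c)w_1\log v$ tends to a limit $r_2\neq0$.
The equation for $f_1$ gives $f_1'\to r_2/p$, and hence $X_t=f_1/v\to r_2/p\ne0$.
Since $P_t\to0$ and $P_t'=\beta X_t$, the ratio $P_t/X_t$ tends to zero through positive values.
It follows that the number $j(c)$ of zeros of $P_t$ in $(c,H)$ is finite for every $c\in[0,H)$, whether or not $c$ is a resonance.
At a resonance, Equation~\eqref{eq:zeros} gives $\theta_t(y,c)\to(j(c)+\frac12)\pi$ as $y\downarrow c$.

Let $0\le\tilde c<c$, with $c$ a resonance.
On $(c,H]$, replacing $c$ by $\tilde c$ decreases $\alpha$ and increases $\beta$.
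Comparison in Equation~\eqref{eq:prufer}, integrated downward from $H$, gives $\theta_t(y,\tilde c)\ge\theta_t(y,c)$.
So $\theta_t(c,\tilde c)\ge(j(c)+\frac12)\pi$, and $j(\tilde c)\ge j(c)+1$.
Hence there are at most $j(0)$ resonances in $(0,H)$.

For (iii), the matrix $T$ is a polynomial in $k$ with integrable coefficients, so $P_*(0)$ is an entire function of $k$.
It equals $1$ at $k=0$, where $P_t\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
We begin with (ii).
Since $Q<0$, we have $\Phi>0$ on $(0,H)$ except at the finitely many resonances.
By Lemma~\ref{lem:resonance}(iii) and Remark~\ref{rem:marginal}, there is no marginal mode outside the stated exceptional sets.
The sum in Theorem~\ref{thm:count} telescopes, and Lemma~\ref{lem:ends} gives
\begin{equation}\label{eq:top}
\Nu=\nu_1(H)=n(c)\qquad\text{for $c$ slightly above $H$.}
\end{equation}
If $c_k\le H$, then $d(c)>0$, so $\theta_b(0)<-\pi/2$.
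Equation~\eqref{eq:zeros} gives $\theta_t(0)>-\pi/2$, and therefore $n(c)\ge1$.

In general, Equation~\eqref{eq:zeros} and $\theta_b(0)<0$ show that $n(c)$ is at least the number of zeros of $P_t$ in $(0,H)$.
If $H-U>a$ somewhere, then $\alpha$ is bounded above by a negative constant on a fixed interval, uniformly for $c$ near $H$.
On this interval, $P_t$ solves $(P'/\beta)'-\alpha P=0$, and $\beta$ is bounded below by a positive multiple of $k^2$.
Sturm's comparison theorem gives at least $Ck-1$ zeros.

We turn to (i), allowing either sign of $Q$.
Since $U<a$, there is no resonance.
So $\Phi$ has no zero, and the only possible marginal mode is a threshold mode at $H$.
For real $c\notin[0,H]$ close to an endpoint, the flow is subsonic relative to the wave at all heights.
Lemma~\ref{lem:resonance}(i) then gives $\theta_t(0)\in(-\pi/2,0)$.
With $\Lambda(c)=-P_t(0,c)/X_t(0,c)$ and $\cot\theta_b(0)=d(c)$, we obtain
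\begin{equation}\label{eq:nsub}
n(c)=1\ \text{ if }d(c)+\Lambda(c)>0,\qquad n(c)=0\ \text{ otherwise}.
\end{equation}
By Dirichlet's principle, $\Lambda(c)$ is the minimum of the functional that defines $\Lambda_k$, taken with $V=U-c$.
As $c\downarrow H$, this functional decreases to its value at $c=H$ on each fixed function.
Hence $\Lambda(c)\to\Lambda_k$.

For $c=H+\varrho$, we have $\bw_t(H)=-\varrho^{-1}\be_2$.
By Lemma~\ref{lem:lap}(i), $\varrho\,\bu_t(0,c)$ has a nonzero limit, and $\varrho E(c)$ tends to the first component of $\br_b(H)$.
The limit of $\varrho X_t(0,c)$ is nonzero, because $\Lambda(c)$ is bounded.
Since $E=X_t(0,c)(d(c)+\Lambda(c))$, there is a threshold mode at $H$ exactly when $d(H)+\Lambda_k=0$.

Suppose first that $d(H)+\Lambda_k\ne0$.
If $Q<0$, Equations~\eqref{eq:top} and~\eqref{eq:nsub} give the stated count, because $d(H)+\Lambda_k>0$ is the inequality in the theorem.
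If $Q>0$, there is no window, so $\Nu=\nu_1(0)=n(c)$ for $c$ slightly below $0$.
As $c\uparrow0$, the pressure $P_t(0,c)$ stays bounded, while $|c|X_t(0,c)$ tends to the nonzero first component of $\br_t(0)$.
Thus $\Lambda(c)\to0$, and $d(0)<0$ gives $\Nu=0$.

Finally, suppose that $d(H)+\Lambda_k=0$.
A growing mode would persist under a small increase of $\sigma$.
Such an increase makes $d(H)+\Lambda_k$ negative, where $\Nu=0$ for either sign of $Q$.
So there is no growing mode.
\end{proof}

\begin{remark}
For a logarithmic wind with roughness length $z_0$, the inequality $Q<0$ reads $z+z_0<a^2/g$, and it holds in the lowest eight kilometers of a neutral atmosphere \cite[\S8.2]{Li}.
If the top boundary lies in this layer and $H<\min a$, Theorem~\ref{thm:neutral}(i) decides the stability of every wavenumber at the actual density ratio of air to water.
\end{remark}

\section{The Miles criterion for light air}\label{sec:small}

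In this section, we prove Theorem~\ref{thm:local}.
The derivative bound in Lemma~\ref{lem:lap}(ii) turns the dispersion relation into a contraction.
A separate winding argument covers the case in which $c_k$ is a resonance.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $(X,P)=\bu_t(0,c)$.
Suppose that $X(c_k)\ne0$, which holds whenever $\Phi(c_k)\ne0$.
For small $r$, the function
\[
F(c)=\frac{P/X-g}{\kappa\,(c+c_k)}
\]
is $C^1$ on the closure $\overline{B_r}$.
The equation $E(c)=0$ is equivalent there to $c=c_k+\eps F(c)$.
The right side has Lipschitz constant $O(\eps)$ on this convex set, so there is at most one solution for small $\eps$.
Moreover,
\[
\Imc F(c_k)=\frac{\Phi(c_k)}{2\kappa c_k|X(c_k)|^2}.
\]

If $\Phi(c_k)<0$, we shrink $r$ so that $\Imc F<0$ on $\overline{B_r}$.
Then there is no solution, which proves (ii).
If $\Phi(c_k)>0$, we shrink $r$ so that $\Imc F>0$.
For small $\eps$, the map $c\mapsto c_k+\eps F(c)$ sends $\overline{B_r}$ into $B_r$ and has a unique fixed point $c_\eps$.
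It is a simple zero of $E$, because $|\eps F_c|<1$, where $F_c=\mathrm dF/\mathrm dc$.
Since $c_\eps-c_k=O(\eps)$, Taylor's formula gives the expansion in (i), with
\begin{equation}\label{eq:c12}
c_1=F(c_k),\qquad c_2=F(c_k)\,F_c(c_k).
\end{equation}

For (iii), note that $E(c_k)=gX(c_k)-P(c_k)$ does not depend on $\eps$.
If it vanishes, then $X(c_k)\ne0$ and $F(c_k)=0$.
So $c_k$ is the only solution in $\overline{B_r}$, and there is no growing mode in $B_r$.

Suppose that $E(c_k)\neq0$.
By Proposition~\ref{prop:sign}(iii) and Lemma~\ref{lem:resonance}(ii), $\Phi$ is positive at all real $c\ne c_k$ near $c_k$, and $\Phi(c_k)\ge0$.
Choose a small $r$ such that $X$ has no zero on the closed semicircle of $\partial B_r$.
This is possible because $X$ has only countably many zeros in the upper half-plane and none where $\Phi>0$.
The function $E$ has no zero on the diameter.
For small $\eps$, the function $\eps(d-P/X)$ is uniformly close on the semicircle to $\kappa(c^2-c_k^2)$, whose argument increases from $0$ to $\pi$.

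Fix such an $\eps$, and set $(X_\eta,P_\eta)=(X-\im\eta P,\,P+\im\eta X)$ for small $\eta>0$.
On the diameter,
\[
\Imc(P_\eta\bar X_\eta)=(1+\eta^2)\Phi+\eta\bigl(|X|^2+|P|^2\bigr)>0 .
\]
Hence $X_\eta\ne0$ on $\partial B_r$, and $d-P_\eta/X_\eta$ lies in the open lower half-plane along the diameter.
It follows that $d-P_\eta/X_\eta$ winds once around the origin along $\partial B_r$.
The winding number of the holomorphic function $X_\eta$ is nonnegative, so $dX_\eta-P_\eta$ has a zero in $B_r$.
As $\eta\downarrow0$, a subsequence of these zeros converges to a zero of $E$ in $\overline{B_r}$.
This zero lies neither on the diameter nor on the semicircle, so it is a growing mode in $B_r$.
\end{proof}

The exception in Theorem~\ref{thm:local}(iii) requires $c_k$ to be a resonance and, in addition, the pressure on the displaced interface to vanish.
By Lemma~\ref{lem:resonance}(i), it cannot occur unless the flow above the critical level reaches the sound speed relative to the wave.

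\end{document}
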